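# Randomized Linearizability and the Cost of Atomicity for Concurrent Probabilistic Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a correctness condition for randomized concurrent data structures, *ε-linearizability*, and determine what it costs to meet it without locks. The condition is exact: a module is ε-linearizable if and only if using it in place of its specification raises the error probability of no client by more than ε. It is local, has a complete proof rule based on error credits, and reduces to strong linearizability in the deterministic case.

We then show that compare-and-swap, which is universal for deterministic objects, is not universal for randomized ones. Nor is any other set of deterministic primitives. A readable object has a non-blocking implementation preserving all error bounds exactly when its state evolves deterministically. Universality returns for every ε > 0, at a price. For $n$ threads and an object that makes $M$ observable random choices, the optimal cost of a single call is $\Theta(nM/\varepsilon^2)$. The lower bound holds for obstruction-free implementations from arbitrary deterministic primitives, and a wait-free universal construction attains it.

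## 1 Introduction

Linearizability [Herlihy and Wing 1990] lets the client of a concurrent data structure pretend that each operation is atomic. Two theorems explain its central role. The *abstraction theorem* says that linearizability is precisely what is needed to preserve the behavior of clients [Filipović et al. 2010]. The *universality theorem* says that every deterministic object has a wait-free linearizable implementation from compare-and-swap [Herlihy 1991]. Both have counterparts for randomized clients, where strong linearizability is the appropriate condition [Golab et al. 2011].

These results do not cover objects whose *specification* is randomized, such as approximate counters, lazy samplers, and ideal hash functions. Li et al. [2025] point to the lack of an accepted notion of linearizability for such objects. Their logic Coneris supports modular proofs of error bounds through *randomized logical atomicity*. In its examples, however, a module either separates the moment of sampling from the moment at which the sample takes effect, or protects both with a lock. This leaves two questions. When may a client treat a randomized operation as atomic? And can that be achieved without blocking?

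We answer both for the fully informed schedulers of Coneris. A module is ε-linearizable if an online *linearizer*, which operates the specification, can reproduce the module's executions up to statistical distance ε. The least such ε equals the worst increase in error probability over all clients. This equality lets us turn attacks on linearizers into lower bounds on all implementations, and a particular linearizer into a guarantee for all clients.

The resulting cost grows with the lifetime of the object. For example, an ideal hash function with $M$ keys needs one sample per key if it may use a lock. If it must not block, some calls need $\Omega(nM/\varepsilon^2)$ samples.

**Contributions.**

- An abstraction theorem for randomized modules and higher-order concurrent probabilistic clients, with a sound and complete proof rule (Theorem 4.3).
- A lower bound for non-blocking implementations of every object that exposes its random choices (Theorem 5.2).
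- A wait-free universal construction that matches the bound simultaneously in $n$, $M$, and ε (Theorem 5.3).
- A classification of the readable objects that have exact non-blocking implementations (Theorem 5.5).

**Outline.** §2 describes the difficulties and §3 fixes the model. §4 and §5 state the results, and §6 applies them to the modules studied in Coneris. §7 contains the proofs. §8 and §9 discuss related and future work.

## 2 Motivation and Technical Challenges

**Sampling and committing.** Consider the counter of Li et al. Its operation `incr` performs `faa l (rand 3)`, which adds a uniform element of $\{0,1,2,3\}$, and `read` returns the current value. A client runs `incr` in parallel with a `read` that returns $v$. It then reads again, obtaining $w$. It reports an error if the statements $v\ne w$ and $w=3$ are both true or both false.

Suppose `incr` is atomic. If the increment goes first, the error probability is $3/4$. If the read goes first, it is $1/2$. So the client has error bound $3/4$. With the actual code, the scheduler looks at the sample and delays the `faa` exactly when the sample is 3. The error probability is then 1.

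**Why no other code helps.** An implementation could spread the random choice over many small votes, so that delaying one thread changes little. It could also let readers finish the vote, or overtake it. A lower bound must handle all such designs, as well as the freedom that the scheduler legitimately has in the specification.

We show that there is always a moment at which readers are forced to help. From that moment we track the product of the least achievable probabilities of the two outcomes. Unless delaying readers is profitable, each sample decreases this product only to second order.

**Accumulating errors.** Suppose each of $M$ random choices can be biased by β. A union bound gives total error $M\beta$, whereas our attack achieves only $\sqrt M\beta$. To close the gap, we construct a voting protocol whose whole execution is within *Hellinger* distance $O(\beta)$ of a simulated one. Squared Hellinger distances then add up across choices.

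## 3 Preliminaries

### 3.1 Systems and Objects

Operations and responses are coded as natural numbers. Calls are made on *ports* $0,\dots,n-1$, with at most one pending call per port. In §4 the number of ports may also be infinite.

A *system* has countably many configurations, one of which is initial and has no threads. A configuration consists of a shared state and finitely many threads with local states. Each thread either serves a port or runs in the background. A system accepts three kinds of *commands*.

- $\mathsf{call}(i,a)$ is legal if port $i$ is free. It adds a thread whose local state is determined by $i$ and $a$.
- $\mathsf{step}(j)$ is legal if thread $j$ is unfinished. It updates the shared state and the local state of $j$, and may spawn background threads. The update follows a finitely supported distribution that depends only on those two states.
- $\mathsf{ret}(i)$ is legal if the thread on port $i$ has finished with a value. It removes the thread and outputs the value.

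An *execution* $\omega$ is a finite alternating sequence of configurations and legal commands, starting in the initial configuration, in which all transitions have positive probability. We write $p(\omega)$ for the product of these probabilities. A system is *finitary* if from each configuration the number of consecutive step commands is bounded.

An *object* $O$ has countably many states and an initial state. For each state $s$ and operation $a$, it has a finitely supported distribution $\mathsf{next}(s,a)$ on *outcomes*, which are pairs of a new state and a response. A transition is *random* if it has more than one outcome. We call $O$ *effective* if these distributions are rational and computable.

In the finitary system $\mathsf{Atom}(O)$, each call takes a single step. That step samples an outcome and updates the state.

### 3.2 Modules and Clients

We use ConcRandML, the language of Coneris, with its usual ML typing [Li et al. 2025, 2026]. It has higher-order functions and state, `fork`, compare-and-swap (CAS), and the uniform sampler `rand`.

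A *module* is a function of type $\mathsf{nat}\times\mathsf{nat}\to\mathsf{nat}$, taking a port and an operation, together with a private initial heap. It is a system whose shared state is the heap and whose local states are expressions.

A *client* $C$ is a closed term of type $(\mathsf{nat}\times\mathsf{nat}\to\mathsf{nat})\to\mathsf{bool}$ that never calls a busy or nonexistent port. In $C[L]$, a client thread that calls its argument issues $\mathsf{call}$ to the system $L$ and resumes at the matching $\mathsf{ret}$. Only numbers cross the interface, so a module and its client have disjoint heaps. For a module, $C[L]$ is therefore ordinary application, up to renaming locations and a local step at each call and return.

A *scheduler* chooses the next thread, possibly at random, and sees the entire run so far. A client signals an error by returning `true`. We put

$$\mathrm{err}(C[L])=\sup_{\text{schedulers}}\Pr[C[L]\text{ returns true}],\qquad \mathrm{loss}(L,S)=\sup_C\big(\mathrm{err}(C[L])-\mathrm{err}(C[S])\big).$$

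By the adequacy theorem of Coneris, a proof from $\eta$ error credits that the result is `false` gives $\mathrm{err}\le\eta$.

## 4 Randomized Linearizability

### 4.1 Linearizers and Tests

Fix a system $L$, the implementation, and a finitary system $S$, the specification.

A *linearizer* σ is a randomized strategy that operates a copy of $S$ and builds an execution of $L$. Given a command $c$ that is legal at the end of this execution, it proceeds as follows.

1. If $c$ is a call, it issues the same call to $S$.
2. It issues any number of step commands to $S$, observing the results.
3. If $c=\mathsf{ret}(i)$, it issues $\mathsf{ret}(i)$ to $S$. This must be legal and must output the same value as in $L$.
4. It names a possible successor configuration of $L$ under $c$.

It may give up at any point, and never answering counts as giving up. Let $q_\sigma(\omega)$ be the probability that σ names the configurations of ω when given the commands of ω.

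A *test* is a randomized strategy that issues commands, observes configurations of $L$, and may stop and accept. Let $t(\omega)$ be the probability that, when shown the configurations of ω, it issues the commands of ω and then accepts. Its acceptance probability is $\langle t,p\rangle=\sum_\omega t(\omega)p(\omega)$ against $L$, and $\langle t,q_\sigma\rangle$ against σ.

**Definition 4.1.** $L$ is *ε-linearizable* with respect to $S$ if there is a linearizer σ with $\langle t,p-q_\sigma\rangle\le\varepsilon$ for all tests $t$.

The linearizer cannot choose the outcomes of $S$, and it cannot undo a step. It may, however, invent the implementation's samples to fit an outcome that it already knows. This is the semantic counterpart of presampling.

### 4.2 The Abstraction Theorem

Definition 4.1 can be checked one command at a time. Let ρ be a configuration of $L$. Let Δ be a finitely supported nonnegative weighting of configurations ξ of $S$ that have the same busy ports as ρ. Its total weight $|\Delta|$ may exceed 1.

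A *reply* to $c$ from ξ is one run of items 1–4. It gives a subdistribution $r_\xi$ on pairs $(\rho',\xi')$.

**Definition 4.2.** A *credit function* assigns numbers $\Phi(\rho,\Delta)\ge\max(0,1-|\Delta|)$ with the following property. For every command that is legal at ρ, with successor distribution μ, there are replies $r_\xi$ such that

$$\sum_{\rho'}\mu(\rho')\,\Phi(\rho',\Delta_{\rho'})\le\Phi(\rho,\Delta),\qquad\text{where }\ \Delta_{\rho'}(\xi')=\frac1{\mu(\rho')}\sum_\xi\Delta(\xi)\,r_\xi(\rho',\xi').$$

As with the error credits of Eris [Aguirre et al. 2024], credit may be redistributed over outcomes provided that its mean does not increase.

**Theorem 4.3 (Abstraction).** *For $\varepsilon\ge0$, the following are equivalent.*

1. *$\mathrm{loss}(L,S)\le\varepsilon$.*
2. *$L$ is ε-linearizable with respect to $S$.*
3. *Some credit function has $\Phi(\rho_0,\Delta_0)\le\varepsilon$, where $\rho_0$ is initial and $\Delta_0$ is the unit weight on the initial configuration of $S$.*

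Write $L_1\otimes L_2$ for two systems placed side by side, with disjoint states and ports.

**Corollary 4.4.**

1. *(Locality.) $\mathrm{loss}(L_1\otimes L_2,S_1\otimes S_2)\le\mathrm{loss}(L_1,S_1)+\mathrm{loss}(L_2,S_2)$.*
2. *(Conservativity.) If $L$ and $O$ are deterministic, then $L$ is 0-linearizable with respect to $\mathsf{Atom}(O)$ if and only if it is strongly linearizable. The latter means that some prefix-preserving map sends each execution to a linearization of it.*

## 5 Non-Blocking Implementations of Randomized Objects

From now on $2\le n<\infty$, and $\mathrm{loss}(L,O)$ abbreviates $\mathrm{loss}(L,\mathsf{Atom}(O))$.

### 5.1 Tight Bounds

A system has *local sampling* if each step is either deterministic or a *sample*, which changes only the local state of its thread. Every module has local sampling. The definition also allows arbitrary deterministic atomic operations on the whole memory.

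Such a system is *non-blocking* if, from every reachable configuration, each pending call finishes almost surely when its thread runs alone. This is the randomized form of obstruction-freedom. The *solo cost* of the system is the supremum, over these configurations and calls, of the expected number of samples in that run.

We next say what it means for a random choice to be observable. An operation $q$ is a *query at $s$* if it leaves $s$ unchanged and has a deterministic response, written $q(s)$.

**Definition 5.1.** A *coin of bias π at $s$* is a triple $(a,q,V)$ of two operations and a set of responses. We require that $q$ is a query at every state $s'$ to which $a$ can lead from $s$, that $\Pr[q(s')\in V]=\pi$, and that one of the following holds.

- **(R)** $q$ is a query at $s$, and $q(s)\in V$.
- **(H)** $q=a$, and the response of $a$ on moving to $s'$ is $q(s')$.

An object *exposes $M$ coins with margin $\gamma>0$* if two conditions hold.

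- Some fixed sequence of operations leads with certainty to a state $s_1$.
- For $j=1,\dots,M$, a rule chooses a triple $(a_j,q_j,V_j)$ and a bias $\pi_j\in[\gamma,1-\gamma]$ from the values $q_1(s_2),\dots,q_{j-1}(s_j)$. Whenever each $s_{i+1}$ is a possible result of $a_i$ at $s_i$, the chosen triple is a coin of bias $\pi_j$ at $s_j$.

Case (R) describes a random update that can be read. Case (H) describes a value that is sampled on first use, as in a hash function.

**Theorem 5.2 (Lower bound).** *Let $O$ expose $M\ge1$ coins with margin γ. Let $L$ be a non-blocking system with local sampling and solo cost $T$. Then $\mathrm{loss}(L,O)>0$, even if $T=\infty$, and*

$$\mathrm{loss}(L,O)\ \ge\ 2^{-19}\gamma^6\min\Big(1,\sqrt{(n-1)M/T}\Big).$$

*If $O$ exposes arbitrarily many coins with margin γ and $T<\infty$, then $\mathrm{loss}(L,O)=1$.*

A module is *wait-free* if, under every scheduler, each call finishes within a bounded expected number of its own shared accesses and samples.

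**Theorem 5.3 (Universality).** *Let $O$ be effective, with at most $2^\ell$ outcomes per transition and at most $M$ random transitions on every run, where $\ell,M\ge1$. For each $0<\varepsilon\le1$ there is a wait-free module $L$ with $\mathrm{loss}(L,O)\le\varepsilon$. It uses only reads, writes, CAS, and fair bits. From every reachable configuration, a call running alone performs $O(\ell^2nM/\varepsilon^2)$ shared accesses and samples in expectation.*

**Corollary 5.4.** *Fix γ and ℓ. If $O$ satisfies the hypotheses of both theorems and $0<\varepsilon<2^{-19}\gamma^6$, then the optimal solo cost of a non-blocking implementation with loss at most ε is $\Theta(nM/\varepsilon^2)$.*

An object is *readable* if it has an operation that returns the state without changing it.

**Theorem 5.5 (Exact implementations).** *For an effective readable object $O$, the following are equivalent.*

1. *Some non-blocking system with local sampling has loss 0.*
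2. *Some wait-free module has loss 0.*
3. *Every transition from a reachable state has a unique successor state. Responses may still be random.*

### 5.2 The Universal Construction

As in Herlihy's construction, threads announce their requests and help to execute them one at a time. The request being executed is the *job*. The new ingredient is the way in which its outcome is chosen.

**Bits and epochs.** Put $b=\lceil12\sqrt{M\ell}/\varepsilon\rceil$. Number the outcomes of the job by ℓ-bit strings, and decide the bits in order. For the current bit, keep a number $x$. Initially, $x$ is the conditional probability that this bit is 1, given the earlier bits. Let $y=\min(x,1-x)$.

- If $y\le b^{-4}$, the bit is decided as the integer nearest to $x$.
- Otherwise a new *epoch* opens. It produces a sign $D=\pm1$, we replace $x$ by $x+Dy/2$, and we repeat.

**Voting.** An epoch has precision $K=1000\lceil by^{1/4}\rceil$. Its threshold $R$ is the least power of two that is at least $nK$. Threads add votes $\pm w$ with fair signs to a tally that starts at 0. The epoch closes when the tally reaches absolute value at least $R$, and $D$ is the sign of the tally.

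Within an epoch, each call uses increasing weights. It casts $KR/w$ votes of weight $w$, for $w=1,2,4,\dots,R$ in turn. It then casts one vote of weight $2R$, which closes the epoch if it is still open. Thus a call casts at most $2KR+1=O(nK^2)$ votes per epoch.

**Code.** The register `req[i]` holds the number and operation of the latest request on port $i$. One cell `X` holds a code for the following data:

- the object's state;
- for each port, `done[i]`, the number and response of its last completed request;
- an epoch counter;
- the job, if any, with its decided bits, its value $x$, and its tally.

Request numbers are initially 0. As in ConcRandML, cells hold unbounded integers.

```
op(i,a):  ν ← 1 + (number in req[i]);  req[i] ← (ν,a)
          help(ν mod n);  help(i)
          return the response in X.done[i]

help(j):  (ν,a) ← req[j]
          loop
            old ← X
            if the number in old.done[j] is ≥ ν then return
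            if old has no job then CAS(X, old, install(old,j,ν,a))
            else
              w ← this call's next weight in old's epoch
              vote ← +w or −w, by a fair bit
              repeat cur ← X
              until old's epoch is closed in cur
                    or else CAS(X, cur, add(cur,vote)) succeeds
```

The pure function `install` starts a job, and the pure function `add` updates the tally. Both also perform all the bookkeeping that follows: they close and open epochs, decide bits, and after the last bit update the state and `done[j]` and remove the job. A stored job therefore always has an open epoch.

A bit value of conditional probability 0 is never chosen. Hence the stored state always follows a possible run of $O$.

## 6 Case Studies

### 6.1 Transferring Coneris Proofs

Let $\mathsf{Lock}(O)$ execute each operation of an effective object under a global lock. Its linearizer takes the atomic step when the lock is acquired, and draws the module's samples conditioned on the outcome. The module is thus 0-linearizable. Conversely, a scheduler may run critical sections without interruption. So $\mathsf{Lock}(O)$ and $\mathsf{Atom}(O)$ give every client the same error.

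Consequently, a Coneris proof of error bound η for $C[\mathsf{Lock}(O)]$ gives error bound $\eta+\varepsilon$ for every ε-linearizable implementation.

### 6.2 The Randomized Counter

Li et al. give three implementations of `incr`. They sample the increment directly, from two bits, and by rejection. Let $S_2$ be the specification in which `incr` takes two steps: it first samples the increment and then adds it.

All three implementations are 0-linearizable with respect to $S_2$. The linearizer takes the first step at the call, draws the physical samples conditioned on its result, and takes the second step at the `faa`.

The separation into two steps cannot be removed. If the counter has value $v$, then $(\mathsf{incr},\mathsf{read},\{v\})$ is a coin of bias $1/4$. By Theorem 5.2, *every* non-blocking counter of finite solo cost has loss 1 with respect to the atomic counter. If the counter ignores all increments after the first $M$, Corollary 5.4 gives optimal cost $\Theta(nM/\varepsilon^2)$.

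### 6.3 Hash Functions and Lazy Samplers

An ideal hash function with $M$ keys and ℓ-bit values has at most $M$ random transitions. It exposes $M$ coins of type (H) with margin $1/2$: use a new key in each round, and let $V$ be half of the values.

The lock in the Coneris hash module is therefore essential. No non-blocking module preserves all its error bounds. For fixed ℓ and small ε, preserving them up to ε has solo cost $\Theta(nM/\varepsilon^2)$. A lazy one-shot sampler is the case $M=1$.

## 7 Soundness, Completeness, and Proofs of the Bounds

### 7.1 The Abstraction Theorem

Call a test *finite* if only finitely many executions can arise under it. Every test is an increasing limit of finite truncations, so finite tests suffice in Definition 4.1.

Tests and linearizers may use private memory, so both classes are closed under mixtures. Private memory can also be eliminated without changing $t$ or $q_\sigma$. To do so, make each choice with its conditional probability given the interaction so far [Kuhn 1953].

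In this form a linearizer is a point in a product of finite-dimensional simplices, which is compact. Since $S$ is finitary, each $q_\sigma(\omega)$ is a polynomial in finitely many coordinates. Hence $\langle t,q_\sigma\rangle$ is continuous in σ for every finite $t$.

**Lemma 7.1.** *For every finite test $t$ with rational probabilities and no private memory, there is a client $C$ with*

$$\mathrm{err}(C[L])\ge\langle t,p\rangle\qquad\text{and}\qquad\mathrm{err}(C[S])\le\max_\sigma\langle t,q_\sigma\rangle.$$

*Proof.* The main thread of $C$ walks the finite tree of executions of $t$. At ω it draws the test's decision with one `rand`. It returns `true` on acceptance and `false` on rejection. It treats commands as follows.

- For $\mathsf{call}(i,a)$, it forks a thread that makes the call and stores the result in a fresh, initially empty cell.
- For $\mathsf{ret}(i)$, it reads that cell once. It returns `false` unless the cell contains the value prescribed by ω.
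- For $\mathsf{step}(j)$, it lets the scheduler choose among the finitely many successors of ω. It does this by forking threads that write their indices to a fresh cell, initially 0, and then reading the cell.

A port is reused only after its result has been seen, so $C$ is a client.

Against $L$, a scheduler can perform each command when it is drawn, and resolve each race so as to report the true successor. This proves the first inequality.

Now fix a scheduler for $C[S]$. We define a linearizer σ that runs a private copy of the client and this scheduler, performing their steps of $S$ on its own copy of $S$. When the main thread is about to draw its decision at ω, the linearizer names the last configuration of ω and waits for a command. It then resumes the client, conditioning the draw on that command. It gives up if the command is impossible or a check fails.

The linearizer issues a call to $S$ as soon as it is commanded, although the forked thread may make the call later. It issues a return only when the return is commanded and the check succeeds, although the forked thread returned earlier. Calls and returns only add and remove threads, so this does not affect any step. The private scheduler is shown the configuration of $S$ without the threads that have not yet called or have already returned.

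When $t$ interacts with σ, it supplies the decisions with their original probabilities. So the private run has the law of $C[S]$, whose error probability is therefore at most $\langle t,q_\sigma\rangle$. ∎

**Proof of Theorem 4.3.**

*(1) ⇒ (2).* By Lemma 7.1 and rational approximation, every finite test satisfies $\min_\sigma\langle t,p-q_\sigma\rangle\le\varepsilon$.

Take finite tests $t_1,\dots,t_k$. The vectors $(\langle t_j,p-q_\sigma\rangle)_{j\le k}$ form a compact convex set. If this set missed $(-\infty,\varepsilon]^k$, strict separation would give a mixture $t$ of the $t_j$ with $\min_\sigma\langle t,p-q_\sigma\rangle>\varepsilon$. So the closed sets $\{\sigma:\langle t,p-q_\sigma\rangle\le\varepsilon\}$ have the finite intersection property. By compactness, some σ lies in all of them.

*(2) ⇒ (1).* A client and a scheduler for $C[L]$ together form a test $t$, which accepts when the client returns `true`. Schedule $C[S]$ by running the old scheduler on the actual client state and the configuration named by σ. Execute client steps directly, and pass commands to σ. The error probability is at least $\langle t,q_\sigma\rangle\ge\langle t,p\rangle-\varepsilon$.

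*(3) ⇒ (2).* The linearizer maintains the weighting $\Delta_\omega$ given by Definition 4.2. It uses the reply $r_\xi$ for its actual configuration ξ. By induction, it produces ω and ends in ξ with probability $p(\omega)\Delta_\omega(\xi)$. So $q_\sigma(\omega)=p(\omega)|\Delta_\omega|$.

When a finite test runs against $L$, the credit is a nonnegative supermartingale. Hence

$$\langle t,p-q_\sigma\rangle=\sum_\omega t(\omega)p(\omega)(1-|\Delta_\omega|)\le\Phi(\rho_0,\Delta_0).$$

*(2) ⇒ (3).* Define

$$\Phi(\rho,\Delta)=\min_{(\sigma_\xi)}\ \sup_t\Big\langle t,\ p-\sum_\xi\Delta(\xi)\,q_{\sigma_\xi}\Big\rangle .$$

Here executions start at ρ, the test $t$ is finite, and $\sigma_\xi$ starts with $S$ in ξ. The minimum exists by lower semicontinuity. The tests that reject or accept immediately show that $\Phi\ge\max(0,1-|\Delta|)$.

Given a command $c$, take the first replies of an optimal family. Its continuation, averaged with the weights Δ and conditioned on $(\rho',\xi')$, is a linearizer from that pair. So for each $\rho'$ and each $\eta>0$, some test $t_{\rho'}$ achieves at least $\Phi(\rho',\Delta_{\rho'})-\eta$ against these continuations. The test that issues $c$ and then runs $t_{\rho'}$ achieves at least $\sum\mu(\rho')\Phi(\rho',\Delta_{\rho'})-\eta$. This is at most $\Phi(\rho,\Delta)$, and η was arbitrary. ∎

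**Proof of Corollary 4.4.** For locality, run the two linearizers side by side and replace the systems one at a time. A test together with $L_2$ is a test for $L_1$. A test together with $\sigma_1$ and $S_1$ is a test for $L_2$. The two differences add.

For conservativity, every execution has $p(\omega)=1$, so 0-linearizability forces $q_\sigma(\omega)=1$. There are countably many executions, so we can fix the random choices of σ in such a way that it never gives up. The order of its atomic steps is then a prefix-preserving linearization. Conversely, given such a map, a linearizer takes the atomic steps of the operations that each command appends to the linearization. ∎

### 7.2 The Lower Bound

Put $k=n-1$. A *round* for $(a,q,V)$ and π starts in a reachable configuration with all ports free. Port 0 calls $a$ and then $q$. Let $Y\in\{0,1\}$ indicate whether this last response is in $V$.

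A *play* runs port 0 alone until a stopping time τ, which may be infinite. On the event $B=\{\tau<\infty\}$, it then calls $q$ on the other $k$ ports. We call these calls *witnesses*. The play continues with any schedule under which all calls almost surely return in $L$. Let $W$ indicate whether the first witness to return answers in $V$.

A play has four *scores*, all with values in $[-1,1]$:

$$Y-\pi,\qquad \pi-Y,\qquad 1_B\,Y(1-W),\qquad 1_B\,(\pi W-Y).$$

If the round is not completed, each score is $-1$.

**Lemma 7.2.** *Suppose a round is played against a linearizer for $\mathsf{Atom}(O)$, and $(a,q,V)$ is a coin of bias π at the current state. Then each score has expectation at most 0, conditioned on the past.*

*Proof.* Only one step of the round can change the state. It is the step of $a$ in case (R), and the first step in case (H). Sample its resulting state $s'$ in advance, keep it hidden until the step occurs, and let $Z$ indicate $q(s')\in V$. Then $\mathbb EZ=\pi$.

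In a completed round, $Y=Z$, and on $B$ we have $W\ge Y$. So the first three scores are at most $Z-\pi$, $\pi-Z$, and 0, also when the round is not completed.

Let $A$ be the event that time τ is reached before that step occurs. It is independent of $Z$. In a completed round, $W=Y$ on $B\setminus A$. The fourth score is therefore at most $1_A(\pi-Z)$, which has mean 0. ∎

**Lemma 7.3.** *Let $\pi\in[\gamma,1-\gamma]$. Let δ be the supremum of the expected scores against $L$, over all plays and all four scores. Then $\delta>0$ and*

$$\delta\ge\beta_0:=2^{-14}\gamma^6\min\big(1,\sqrt{k/T}\big).$$

*Proof.* The first two scores show that $\delta\ge0$. We may assume $\delta\le2^{-14}\gamma^6$.

*Step 1: the scheduler has little influence on $Y$.* Consider an execution after the witnesses have been called, and a set $F$ of *frozen* witnesses. Let $u$ and $v$ be the infima of $\Pr[Y=1]$ and $\Pr[Y=0]$ over continuations that almost surely finish port 0 and never step a witness in $F$. Running port 0 alone is such a continuation. Call $g=1-u-v\ge0$ the *gap*.

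Write $u_\tau,v_\tau,g_\tau$ for the values just after the witnesses are called, with $F=\emptyset$. Every play has $|\mathbb EY-\pi|\le\delta$. Compare two plays that agree until τ and then nearly maximize and nearly minimize $Y$. This gives

$$\mathbb E[1_Bg_\tau]\le2\delta.\tag{1}$$

At time $r$ of the solo run, let $x_r$ be the probability that $Y=1$ if port 0 continues alone. For a given play, let $m_r$ be the conditional expectation of $Y$ at time $r$. Both $x_\tau$ and $m_\tau$ lie in $[u_\tau,1-v_\tau]$, so

$$\mathbb E[1_B|m_\tau-x_\tau|]\le2\delta.\tag{2}$$

Combining (2) with the last two scores, and using $Y-W\le Y(1-W)$, every play satisfies

$$\mathbb E[1_B(x_\tau-W)]\le3\delta,\qquad \mathbb E[1_B(\pi W-x_\tau)]\le3\delta.\tag{3}$$

*Step 2: a moment at which witnesses must help.* Let $\tau_0$ be the first time with $x_r\le\pi/2$. We have $x_0\ge\pi-\delta>\pi/2$. The time $\tau_0$ is finite whenever the solo run ends with $Y=0$, so $\Pr[\tau_0<\infty]\ge\gamma-\delta$.

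We show that $x$ rarely jumps far below $\pi/2$. Let $y_r$ be the probability that the witness on port 1 answers in $V$, if it is called at time $r$ and runs alone. The value $x$ changes only at samples. The value $y$ depends only on the shared state, so it does not change at samples. Hence $y_{\tau_0}=y_{\tau_0-1}$.

Suppose $x_{\tau_0}<\pi^2/8$. There are two cases.

- If $y_{\tau_0}\ge\pi/4$, then $\pi y-x>\pi^2/8$ at time $\tau_0$. Apply the second inequality of (3) to the play that stops at $\tau_0$ only on this event and first runs that witness alone. The event has probability at most $24\delta/\pi^2$.
- If $y_{\tau_0}<\pi/4$, then $x-y>\pi/4$ at time $\tau_0-1$. Apply the first inequality of (3), stopping at the first time at which $x-y>\pi/4$. The event has probability at most $12\delta/\pi$.

From now on, let $\tau=\tau_0$ if $\tau_0<\infty$ and $x_{\tau_0}\ge\pi^2/8$, and let $\tau=\infty$ otherwise. Then

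$$\Pr[B]\ge\gamma-37\delta/\gamma^2\ge0.9\gamma,\qquad \gamma^2/8\le x_\tau\le\pi/2\ \text{ on }B.$$

By the second inequality of (3), every play with this stopping time has

$$\Pr[B,\ W=0]\ge\Pr[B]/2-3\delta/\pi\ge0.4\gamma.\tag{4}$$

*Step 3: freezing witnesses.* Put $\lambda=16\delta/(\gamma k)$. On $B$, repeat the following for the first unfrozen witness $j$.

- If $j$ has finished, return it and end this phase.
- Otherwise, if freezing $j$ would reduce the gap by more than λ, freeze it.
- Otherwise, step $j$.

The phase also ends if all witnesses are frozen. Call its end $\tau'$. Afterwards, finish port 0 alone, and then finish the remaining witnesses one at a time. Each witness runs alone during the phase. So the phase ends almost surely, and it contains at most $kT$ samples in expectation.

Freezing cannot decrease $u$ or $v$. Stepping an unfrozen witness cannot decrease their expectations, because that step followed by a permitted continuation is a permitted continuation. Thus $g$ is a nonnegative supermartingale that drops by more than λ at each freeze. By (1), all $k$ witnesses are frozen with probability at most $2\delta/(\lambda k)=\gamma/8$. If $\delta=0$, the gap stays 0 and nobody is frozen.

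Next consider the product $uv$. It does not decrease at freezes or deterministic steps. Suppose $j$ takes a sample, giving values $u',v'$. Let $u^*,v^*$ be the values obtained by freezing $j$ instead.

The sample changes only the local state of $j$. So freezing $j$ *after* the sample also gives $u^*,v^*$, whatever the outcome. Hence $\alpha=u^*-u'$ and $\alpha'=v^*-v'$ are nonnegative. Since $j$ was not frozen,

$$\mathbb E\alpha+\mathbb E\alpha'\le(u^*-u)+(v^*-v)\le\lambda .$$

Therefore

$$\mathbb E[u'v']=\mathbb Eu'\,\mathbb Ev'+\mathrm{Cov}(\alpha,\alpha')\ \ge\ uv-\mathbb E\alpha\,\mathbb E\alpha'\ \ge\ uv-\lambda^2/4.\tag{5}$$

For any $m\in[u,1-v]$ we have $uv\le m(1-m)\le uv+g$. This applies at τ. It also applies at $\tau'$, since port 0 then runs alone. As $m$ is a martingale, (1) and (5) give

$$\mathbb E[1_B(m_{\tau'}-m_\tau)^2]=\mathbb E\big[1_B\big(m_\tau(1-m_\tau)-m_{\tau'}(1-m_{\tau'})\big)\big]\le2\delta+\lambda^2kT/4.\tag{6}$$

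If $\delta=0$, then (5) loses nothing, and the bound is 0 even when $T=\infty$.

*Step 4: the phase must move $m$.* Let $A$ be the event that $B$ holds and the phase ends with a witness returning $W=0$. By (4), $\Pr[A]\ge0.4\gamma-\gamma/8\ge\gamma/4$.

The event $A$ is determined at $\tau'$, so the third score gives $\mathbb E[1_Am_{\tau'}]=\mathbb E[1_AY]\le\delta$. By (2), $\mathbb E[1_Am_\tau]\ge\gamma^3/32-2\delta$. Hence $\mathbb E[1_B|m_{\tau'}-m_\tau|]\ge\gamma^3/64$. Cauchy–Schwarz and (6) now exclude $\delta=0$ and give

$$2^{-12}\gamma^6\le2\delta+64\delta^2T/(\gamma^2k).$$

Since $2\delta\le2^{-13}\gamma^6$, we obtain $\delta^2T\ge2^{-19}\gamma^8k$. This implies $\delta\ge\beta_0$. ∎

**Proof of Theorem 5.2.** By Theorem 4.3, it suffices to give a test that distinguishes $L$ from every linearizer.

Suppose first that $T<\infty$, and put $\beta=\min(\beta_0/2,\,1/\sqrt M)$. The test runs the operations leading to $s_1$. It then plays up to $M$ rounds. It chooses each coin by the rule of Definition 5.1, using the last responses of port 0 in earlier rounds.

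In each round it picks a play and a score whose conditional mean against $L$ is at least β. It scales the score down so that this mean is exactly β. If the earlier responses are impossible for $O$, it uses the constant score β instead. This case never arises against a linearizer.

Let $\Sigma_j$ be the sum of the first $j$ scores. Stop at the first round $N$ with $|\Sigma_N|>3\sqrt M$, or at $N=M$. Then $|\Sigma_N|\le4\sqrt M$. Accept with probability $\frac12+\Sigma_N/(8\sqrt M)$. An incomplete round ends the interaction without acceptance.

Against a linearizer, Σ is a supermartingale by Lemma 7.2. So the acceptance probability is at most $1/2$.

Against $L$, the process $\Sigma_j-\beta j$ is a martingale whose increments have variance at most 1. By Kolmogorov's inequality, it stays within $2\sqrt M$ of 0 with probability at least $3/4$. In that event $N=M$, because $\beta M\le\sqrt M$. Hence $\mathbb E\Sigma_N=\beta\,\mathbb EN\ge\frac34\beta M$. The acceptance probabilities differ by at least $\frac3{32}\beta\sqrt M$, which gives the stated bound.

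If $T=\infty$, play one round with a score $X$ of positive conditional mean, and accept with probability $(1+X)/2$. This shows that the loss is positive.

Finally, suppose $M$ can be arbitrarily large and $T<\infty$. Keep $\beta=\beta_0/2$, play all $M$ rounds, and accept if $\Sigma_M>\beta M/2$. By Azuma's inequality, the acceptance probability tends to 1 against $L$, and to 0 uniformly over linearizers. ∎

### 7.3 The Upper Bound

We first associate a martingale with each epoch. Let $G$ be the sum of the votes *drawn* for the epoch while it is open, including those not yet added to the tally.

Let Γ follow $G/R$ until a vote of weight $w$ is about to be drawn with $|G|+w>3R/2$. From then on, Γ is *halted* and stays constant. A draw is *counted* if it changes Γ. Under every scheduler, Γ is a martingale that starts at 0 and satisfies $|\Gamma|\le3/2$.

**Lemma 7.4.** *Condition on the opening of an epoch with parameter $y$, and let $y'$ be the value after it closes. Under every scheduler,*

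$$\mathbb E\big[1_{\rm closes}(\Gamma-D)^2\big]\le1300/K^2,\qquad \mathbb E\big[1_{\rm closes}\sqrt{y'}\big]\le0.98\sqrt y .$$

*Proof.* Let $U$ be the sum of $w^2/R^2$ over the counted draws. From any point, the expected remainder of $U$ equals the expected increase of $\Gamma^2$, which is at most $9/4$. In particular $\mathbb EU\le9/4$. Writing $U=\sum U_i$, we have $U^2\le2\sum_iU_i\sum_{j\ge i}U_j$. Each $U_i$ is known before its draw, so $\mathbb EU^2\le2(9/4)^2$.

A call that has voted cannot leave `help` while the epoch is open, because `done` does not change. So at most $n$ calls vote while it is open. Each has at most one vote that is drawn but not yet added.

Before a call uses a weight $w\ge2$, the squares of its earlier votes sum to at least $KRw/2$. Let $H$ be the sum of the latest weights of the voters, where a call about to draw contributes the weight of that draw. Up to the moment of halting,

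$$H/R\le n/R+2U/K\le(1+2U)/K.$$

Suppose the epoch closes without halting. Then $G-DR$ consists of the overshoot of the last added vote and the pending votes of other calls. So $|\Gamma-D|\le(1+2U)/K$.

Suppose instead that Γ halts. At that moment $3R/2<|G|+w\le R+H$, so $(1+2U)/K>1/2$. Also, $|\Gamma-D|\le5/2$ always holds.

In both cases $|\Gamma-D|\le5(1+2U)/K$. Since $\mathbb E(1+2U)^2\le51$, the first claim follows.

For the second claim, assume $y=x$, the other case being symmetric. Then

$$\sqrt{y'/y}\le\sqrt{1+D/2}=c_0+c_1D,\qquad c_0,c_1=\tfrac12\big(\sqrt{3/2}\pm\sqrt{1/2}\big).$$

Here $c_0<0.966$ and $c_1<0.26$. The variable $c_0+c_1\Gamma$ is nonnegative and has mean $c_0$. As $K\ge1000$, we get $\mathbb E[1_{\rm closes}\sqrt{y'/y}]\le c_0+c_1\sqrt{1300}/1000<0.98$. ∎

For a given bit, let $y_j$ be the parameter of its $j$-th epoch, with $y_j=0$ if that epoch never opens. Lemma 7.4 gives

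$$\mathbb E\sqrt{y_j}\le0.98^{\,j-1}.\tag{7}$$

The same bound holds when counting starts at any newly opened epoch.

**Proof of Theorem 5.3.**

*Solo cost.* A call running alone works on at most three jobs: the current one, the one it helps, and its own. An open epoch has $y>b^{-4}$, so $K=O(by^{1/4})$ and the epoch costs $O(nb^2\sqrt y)$. An epoch that is already open costs $O(nb^2)$. By (7), each bit costs $O(nb^2)$ in expectation. The total is $O(\ell nb^2)=O(\ell^2nM/\varepsilon^2)$.

*Wait-freedom.* Suppose a request has been announced on port $j$. Among the next $n$ calls on any other port, one executes `help(j)`. That call cannot return before the request is done. Hence every request is done within $O(n^2)$ jobs.

By (7) and $\sqrt y>b^{-2}$, the expected number of epochs per job is bounded. Each epoch changes `X` a bounded number of times. Between two changes of `X`, a call makes only $O(1)$ accesses and samples. So it finishes after a bounded expected number of them.

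*The linearizer.* A job is installed at most once, and only while its call is pending. At that moment the linearizer takes the call's step in $\mathsf{Atom}(O)$ and learns the outcome.

While a bit is being decided, let $Z$ be the corresponding bit of that outcome, and put

$$m_1=x+\Gamma y/2,\qquad m_0=1-m_1 .$$

Both numbers are positive during an epoch. For a counted draw, the linearizer chooses each sign with probability $\frac12m_Z'/m_Z$, where $m'$ is the value that this sign would produce. The two probabilities sum to 1. It makes all other draws fairly, and it answers deterministic commands with their unique successors.

The linearizer gives up if a decided bit differs from $Z$. Until then, the states and responses of completed jobs agree with those of $\mathsf{Atom}(O)$. So it can perform every return.

*One bit.* Fix a finite test. All expectations below are for its run against $L$, conditioned on the execution up to the start of this bit.

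The execution so far depends on the job's outcome only through its earlier bits. Hence, for the linearizer, the conditional probability of $Z=1$ is the initial value of $x$.

Let $\Lambda_z$ be the probability that the linearizer has $Z=z$ and produces the draws seen during this bit, divided by the probability of those draws in $L$. Initially $\Lambda=m$. We compare the vectors $\sqrt\Lambda$ and $\sqrt m$ in $\mathbb R^2$. They change in three ways.

- A counted draw multiplies both $\Lambda_z$ and $m_z$ by $m'_z/m_z$. This factor has conditional mean 1. So the draw preserves $\mathbb E\|\sqrt\Lambda-\sqrt m\|^2$, and it preserves $\mathbb E(\Lambda_0+\Lambda_1)=1$.
- Closing an epoch leaves Λ unchanged and resets $m$ to $(1-x',x')$, where $x'=x+Dy/2$. Both new coordinates are at least $y/2$, and each moves by $|\Gamma-D|y/2$. So the squared displacement of $\sqrt m$ is at most $y(\Gamma-D)^2$. By Lemma 7.4, its conditional mean is at most $0.0013\sqrt y/b^2$.
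- Deciding the bit as $z^*$ resets $m$ to the unit vector at $z^*$. The squared displacement is at most $2b^{-4}$.

Apply Minkowski's inequality after each successive epoch and after the decision, stopping early if the test stops. With (7), the final values satisfy

$$\Big(\mathbb E\|\sqrt\Lambda-\sqrt m\|^2\Big)^{1/2}\le\frac{\sqrt{0.0013}}b\sum_{j\ge0}0.98^{\,j/2}+\frac{\sqrt2}{b^2}\le\frac6b .$$

Let $r$ be the factor that this bit contributes to $q_\sigma/p$. It is $\Lambda_{z^*}$ if the bit is decided, and $\Lambda_0+\Lambda_1$ if the test stops first. In both cases $\sqrt r\ge\sum_z\sqrt{\Lambda_zm_z}$. Therefore

$$\mathbb E\sqrt r\ \ge\ 1-\tfrac12\,\mathbb E\|\sqrt\Lambda-\sqrt m\|^2\ \ge\ 1-18/b^2.\tag{8}$$

*All bits.* Let $Q=q_\sigma(\omega)/p(\omega)$ for the final execution ω. It is the product of the factors $r$. Bits of deterministic transitions contribute 1, and there are at most $M\ell$ other bits. Iterating the conditional bound (8) gives

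$$\mathbb E\sqrt Q\ge(1-18/b^2)^{M\ell}\ge1-18M\ell/b^2 .$$

We also have $\mathbb EQ\le1$ and $(1-Q)^+\le2|1-\sqrt Q|$. Thus

$$\langle t,p-q_\sigma\rangle\le\mathbb E(1-Q)^+\le2\sqrt{2-2\,\mathbb E\sqrt Q}\le12\sqrt{M\ell}/b\le\varepsilon .$$

Theorem 4.3 completes the proof. ∎

Corollary 5.4 follows by combining Theorems 5.2 and 5.3.

**Proof of Theorem 5.5.** Clearly (2) implies (1).

Suppose (3) fails. Choose a state $s$, at minimal distance from the initial state, at which some operation $a$ has two successor states. By minimality, a shortest sequence of operations leads to $s$ with certainty. Choose a successor $s'\ne s$, and let $V$ contain all responses except the code of $s'$. Then $(a,\mathsf{read},V)$ is a coin of type (R), with bias strictly between 0 and 1. By Theorem 5.2, (1) fails.

Suppose (3) holds. Apply the construction of §5.2 to the deterministic object that has the same state transitions and responds with the *old* state. No epoch ever opens. Each call then samples its response locally, using that old state.

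The linearizer takes the atomic step at installation, and later draws the local sample conditioned on the response it obtained. That response affects nothing else in the execution, so $q_\sigma=p$. This proves (2). ∎

## 8 Related Work

**Linearizability and randomization.** Golab et al. [2011] introduce strong linearizability and prove it necessary and sufficient against a fully informed adversary. They restrict attention to deterministic types and implementations, for which they show that CAS remains universal. Attiya and Enea [2019] relate the condition to forward simulation. Corollary 4.4 recovers strong linearizability, and Theorem 5.5 shows that its universality does not extend to randomized types.

Attiya et al. [2022] randomize certain implementations of deterministic objects to approximate atomic behavior. Their bound depends on the number of random steps of the client, whereas our loss is uniform over clients.

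Distributional linearizability [Alistarh et al. 2018] relates a relaxed data structure to a sequential random process separately for each oblivious schedule. Intermediate value linearizability [Rinberg and Keidar 2020] is a relaxed criterion for quantitative objects, including randomized ones. Neither characterizes the error bounds of arbitrary clients under adaptive scheduling.

**Simulation and testing.** Relating a state to a distribution over states is due to Segala [1995]. Such simulations characterize exact compositional and testing preorders [Lynch et al. 2007; Deng et al. 2008]. Definition 4.2 is a quantitative version with unnormalized weights.

Definition 4.1 adapts the simulator paradigm of cryptography [Canetti 2001], in which the order of quantification over simulators and environments has also been studied [Hofheinz and Unruh 2005]. Theorem 4.3 uses these ideas and a standard minimax argument. What it adds is the exact value of the loss for shared-memory clients, which cannot observe calls and returns synchronously.

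**Shared coins.** Aspnes and Herlihy [1990] introduce random-walk shared coins and rule out perfectly unbiased wait-free coins from registers. Cleve and Impagliazzo [1993] show that bias decreases at best with the square root of the number of rounds. Aspnes [1998] bounds the bias obtainable by hiding local flips, and proves that resisting $k$ hidden flips requires $\Omega(k^2)$ of them. For a single coin of type (H), the shape of our lower bound comes from this work. Our contributions here are the potential (5), the treatment of updates observed by concurrent readers, and the dependence on $M$.

Votes of increasing weight are due to Aspnes and Waarts [1996]. Aspnes and Censor [2010] obtain a weak shared coin with linear individual work. Such coins only guarantee each outcome with some constant probability. Our weight schedule and shrinking epochs are designed to make the entire execution simulable in Hellinger distance. The helping mechanism follows Herlihy [1991] and Kogan and Petrank [2012].

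**Program logics.** Presampling originates in Clutch [Gregersen et al. 2024], and Coneris uses it for modular specifications. Foxtrot [Li et al. 2026] is a sound logic for contextual refinement in the same language. Zhang et al. [2026] prove logical atomicity complete for linearizability in the non-probabilistic setting. Our results are independent of any logic. In particular, Theorem 5.2 limits what any sound logic can prove about non-blocking modules.

## 9 Conclusion

ε-linearizability measures exactly how much of a client's error bound is lost when a randomized specification is replaced by an implementation. With locks, the loss can be zero. Without blocking, observable randomness forces a positive loss, and reducing it to ε has solo cost $\Theta(nM/\varepsilon^2)$.

Several questions remain. Our interfaces exchange first-order data, so callbacks would require an extension of Lemma 7.1. The upper bound contains a factor $\ell^2$ that the lower bound does not. We have not classified objects outside Definition 5.1, or considered weaker schedulers. Finally, the proofs are not mechanized, and it would be useful to internalize credit functions in Iris.
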